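\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\invt}{[\tfrac1t]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}
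\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\title{Rigid analytic subvarieties of moduli spaces of $p$-adic shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify morphisms from smooth rigid spaces over an algebraically closed field to the $B_{\dR}^+$-affine Grassmannian. As a consequence, we prove that morphisms to Schubert cells satisfy Griffiths transversality over every base field, as expected by Howe--Klevdal, and we determine the largest dimension of a rigid subvariety of each cell. We then show that a positive-dimensional geometric fiber of a moduli space of $p$-adic shtukas, with any number of legs, is a rigid space if and only if it is a local Shimura variety for a Weil restriction.
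\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Schubert cells of the $B_{\dR}^+$-affine Grassmannian serve as period domains in $p$-adic Hodge theory. In general they are only diamonds, and Howe--Klevdal \cite{HK25, HK26} have studied which rigid spaces map to them. Let us recall their result and their expectation. Let $G$ be a connected reductive group over $\bQ_p$, let $L$ be a nonarchimedean field over $\bQ_p$, and let $\mu$ be a conjugacy class of cocharacters of $G$ that is defined over $L$. The Schubert cell $\Gr_\mu\subseteq\Gr_G$ over $\Spd L$ has a \emph{Bia\l ynicki-Birula morphism}
\begin{align*}
\BB:\Gr_\mu\to\Fl_\mu^\dia
\end{align*}
to a flag variety, which is an isomorphism when $\mu$ is minuscule.

Let $S$ be a smooth rigid space over $L$. A morphism $S\to\Fl_\mu$ gives a decreasing filtration on $V\otimes\cO_S$ for every representation $V$ of $G$. It is \emph{Griffiths transverse} if these filtrations satisfy $d\Fil^j\subseteq\Fil^{j-1}\otimes\,\Omega^1_S$. When $L$ is discretely valued with perfect residue field, Howe--Klevdal \cite[Theorem 5.4]{HK25} proved that $\BB$ identifies morphisms $S^\dia\to\Gr_\mu$ with Griffiths transverse morphisms $S\to\Fl_\mu$. There is no such bijection for general $L$, but they expect that one direction survives.
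\begin{conj*}[\cite{HK26}]
For any $L$ and any morphism $f:S^\dia\to\Gr_\mu$ over $\Spd L$, the morphism $\BB\circ f$ is Griffiths transverse.
\end{conj*}
The difficulty is that diamonds are tested on reduced rings, so $f$ has no evident derivative. Howe \cite[Corollary 6.3.2]{How25} proved the conclusion when $f$ comes from a morphism of \emph{inscribed} v-sheaves, a structure that supplies one. Our first result requires no such hypothesis.
\begin{thmA}
The above conjecture is true.
\end{thmA}
Now take $L$ to be an algebraically closed field $C$. Here Theorem A does not control the rigid subvarieties of $\Gr_\mu$, since $\BB$ can contract them. Our second result does. Take $\mu$ dominant, write $\fn_\mu\subseteq\fg$ for the sum of the root spaces $\fg_\alpha$ with $\ang{\alpha,\mu}>0$, and write $a(\mu)$ for the largest dimension of a commutative subalgebra of $\fn_\mu$.
\begin{thmB}
Let $S$ be a rigid space over $C$.
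\begin{enumerate}[a)]
\item If $f:S^\dia\to\Gr_\mu$ is injective on $C$-points, then $\dim S\leq a(\mu)$. This bound is attained by an affine space.
\item Suppose that $G$ has connected center and that $S$ is smooth and connected. Then any $f:S^\dia\to\Gr_G$ has a $G(B_{\dR})$-translate that factors through $\Gr_{\leq\mu_0}$ for some $\mu_0$ with $\ang{\alpha,\mu_0}\in\{0,1\}$ for all simple roots $\alpha$.
\end{enumerate}
\end{thmB}
Thus the rigid subvarieties of $\Gr_G$ have bounded dimension, although $\Gr_G$ is usually infinite-dimensional. By theorems of Schur \cite{Sch05} and Malcev \cite{Mal45}, the maximum is $\lfloor n^2/4\rfloor$ for $\GL_n$ and $36$ for $E_8$. For $\GL_2$, part b) says that every smooth connected one lies in a translate of the minuscule projective line.

Both theorems follow from a complete local description of morphisms to $\Gr_G$. Let $S=\Spa R$ be a smooth affinoid over $C$ with toric coordinates $T_1,\dotsc,T_d$ as in \ref{ss:toric}. These determine a flat deformation $\wt R$ of $R$ over $B_{\dR}^+$, with derivations $\partial_i$ that lift $T_i\,\partial/\partial T_i$. Write $t$ for Fontaine's uniformizer of $B^+_{\dR}$.
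\begin{thmC}
Morphisms $S^\dia\to\Gr_G$ are in natural bijection with $G$-bundles on $\Spec\wt R$, trivialized over $\wt R\invt$, on which the trivial connection has at most a simple pole along $t=0$.
\end{thmC}
For the bundle given by a loop $g$ in $G(\wt R\invt)$, the condition is that each $t\,g^{-1}\partial_ig$ lies in $\fg\otimes\wt R$.
\begin{rems*}\hfill
\begin{enumerate}[(1)]
\item We prove Theorem A one representation at a time, so it also holds for the non-reductive groups allowed in \cite{HK25, HK26}. It has a converse for algebraic morphisms over $C$. See Proposition \ref{ss:converse}.
\item Over the complex numbers, the simple pole condition is the equation by which Uhlenbeck \cite{Uhl89} and Segal \cite{Seg89} describe harmonic maps to compact Lie groups. Theorem B.b) is the analog of Uhlenbeck's bound on the uniton number, in the form given by Burstall--Guest \cite{BG97}, and once Theorem C is available we follow their argument. The use of commutative subalgebras in Theorem B.a) is borrowed from the dimension bounds for variations of Hodge structure \cite{CKT89}.
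\item Passing from modules over $B_{\dR}^+$ on a toric tower to connections is the method of Liu--Zhu \cite{LZ17}, which builds on work of Sen \cite{Sen80} and Faltings \cite{Fal05}. The residue of our connection is a geometric Sen operator in the sense of Rodr\'iguez Camargo \cite{RC22}. We prove the statements that we need directly.
\end{enumerate}
\end{rems*}
Here is the idea behind Theorem C. A morphism $S^\dia\to\Gr_{\GL_n}$ is a lattice over $B_{\dR}^+(R_\infty)$ that is stable under the Galois group $\Gamma\cong\bZ_p^d$ of the perfectoid toric cover $\Spa R_\infty\to S$. We realize $\wt R$ as the ring of vectors in $B_{\dR}^+(R_\infty)$ on which $\Gamma$ acts pro-unipotently, and we show that every $\Gamma$-stable lattice is generated by such vectors. The generators of $\Gamma$ act on $\wt R$ as $\exp(t\partial_i)$, so stability under $\Gamma$ becomes stability under the $t\partial_i$.

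Finally, we turn to shtukas with several legs. Let $G$ now be a connected reductive group over a finite extension $F$ of $\bQ_p$. Fix an algebraically closed nonarchimedean field $C^\flat$ over $\ov\bF_p$, and write $m:X_F\to X_{\bQ_p}$ for the natural morphism between its Fargues--Fontaine curves. A geometric fiber $\Sht_{G,b,\mu,K}\to\Spd C^\flat$ of a moduli space of local shtukas is specified by an element $b$ of $B(G)$, a level $K$, and a cocharacter $\mu_x$ for each classical point $x$ of $X_F$, almost all of them trivial (see \ref{ss:shtukas}). When there is one leg and it is minuscule, Scholze--Weinstein \cite[Lecture 24]{SW20} show that one obtains a rigid space, namely a local Shimura variety. We determine all the cases where one obtains a rigid space.
\begin{thmD}
Suppose that $\Sht_{G,b,\mu,K}$ is nonempty and that some $\mu_x$ is not central. For an untilt $C$ of $C^\flat$ of either characteristic, the following are equivalent:
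\begin{enumerate}[a)]
\item $\Sht_{G,b,\mu,K}$ is isomorphic over $\Spd C^\flat$ to the diamond of a rigid space over $C$,
\item the same holds for some nonempty open subspace of $\Sht_{G,b,\mu,K}$,
\item $C$ has characteristic $0$, every $\mu_x$ is minuscule, and $\mu_x$ is central for all $x$ outside of $m^{-1}(y)$, where $y$ is the point of $X_{\bQ_p}$ defined by $C$.
\end{enumerate}
In this case, $\Sht_{G,b,\mu,K}$ is a local Shimura variety for $\Res_{F/\bQ_p}G$, base changed to $C$.
\end{thmD}
In particular, at most $[F:\bQ_p]$ of the $\mu_x$ can be non-central. That legs placed along $m^{-1}(y)$ amount to one leg for the Weil restriction is a result of Li-Huerta \cite{LH22}, and it gives c)$\implies$a). For the converse, we show that the legs outside of $m^{-1}(y)$ contribute nothing to the dimension of a rigid subvariety over $C$, and we apply Theorem B to the remaining ones.

\subsection*{Outline}
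In \S\ref{s:Gr}, we set up notation for affine Grassmannians and construct affine spaces inside them. In \S\ref{s:horizontal}, we define $\wt R$ and prove Theorem C. In \S\ref{s:subvarieties}, we deduce Theorem A and Theorem B. In \S\ref{s:legs}, we treat several legs and prove Theorem D. Appendix \ref{s:appendix} contains the decompletion result used in \S\ref{s:horizontal}.

\section{Affine Grassmannians}\label{s:Gr}
This section fixes our notation for the $B^+_{\dR}$-affine Grassmannian and its Schubert cells. It ends with a construction of affine spaces inside them, which will show that our dimension bounds are sharp.

Except in \S\ref{s:legs}, we fix an algebraically closed nonarchimedean field $C$ over $\bQ_p$, and all v-sheaves and morphisms are over $\Spd C$. Our references for diamonds are \cite{Sch17} and \cite{SW20}. Recall that $S\mapsto S^\dia$ is fully faithful on smooth rigid spaces over any nonarchimedean field over $\bQ_p$ \cite[Proposition 10.2.3]{SW20}.

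\subsection{}\label{ss:lattices}
Fix a compatible system $\epsilon=(1,\zeta_p,\dotsc)$ of primitive $p$-power roots of unity, viewed in $C^\flat$, and put $t=\log[\epsilon]$. For a perfectoid $C$-algebra $A$, write $\bB^+(A)$ for $B_{\dR}^+(A)$. It is $t$-adically complete and $t$-torsionfree, with $\bB^+(A)/t=A$. Write $B^+$ for $\bB^+(C)$ and $B$ for $B^+\invt$. The algebraic closure $\ov\bQ_p$ of $\bQ_p$ in $C$ lifts uniquely to $B^+$.

Let $G$ be a connected reductive group over $\ov\bQ_p$, with a fixed maximal torus and Borel subgroup. Unadorned tensor products with representations are over $\ov\bQ_p$.
\begin{defn*}
Let $\Lambda$ be a $t$-torsionfree $B^+$-algebra.
\begin{enumerate}[a)]
\item A \emph{lattice over $\Lambda$} in a finite-dimensional $\ov\bQ_p$-vector space $V$ is a finite projective $\Lambda$-submodule $M$ of $V\otimes\Lambda\invt$ with $M\invt=V\otimes\Lambda\invt$.
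\item A \emph{$G$-lattice over $\Lambda$} assigns a lattice $M_V$ to every representation $V$ of $G$, functorially and compatibly with tensor products.
\end{enumerate}
\end{defn*}
Since representations of $G$ are semisimple, $V\mapsto M_V$ is exact. Hence a $G$-lattice is the same as a $G$-bundle on $\Spec\Lambda$ with a trivialization over $\Lambda\invt$. Suppose that $\Lambda$ is a complete discrete valuation ring with uniformizer $t$ and algebraically closed residue field. Then $G$-lattices form the set $G(\Lambda\invt)/G(\Lambda)$, so each is represented by $gt^\mu$ for some $g$ in $G(\Lambda)$ and a unique dominant cocharacter $\mu$. We call $\mu$ its \emph{type}.

\subsection{}\label{ss:cells}
The v-sheaf $\Gr_G$ sends $\Spa(A,A^+)$ to the set of $G$-lattices over $\bB^+(A)$ \cite[Proposition 19.1.2]{SW20}. Write $\Gr_\mu$ (respectively $\Gr_{\leq\mu}$) for the subsheaf where the type at every geometric point equals (respectively is at most) $\mu$. Then $\Gr_{\leq\mu}$ is closed in $\Gr_G$, and $\Gr_\mu$ is open in $\Gr_{\leq\mu}$ \cite[Proposition 19.2.3]{SW20}. A morphism from a nonempty quasicompact diamond to $\Gr_G$ meets only finitely many cells. Hence the image of the type in $\pi_1(G)$ is locally constant, and the type itself is constant on some nonempty open subspace.

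For a lattice $M$ over $\bB^+(A)$ in $V$, put
\begin{align*}
\Fil^j=\text{image of }t^jM\cap(V\otimes\bB^+(A))\text{ in }V\otimes A.
\end{align*}
On a Schubert cell, the $\Fil^j$ are direct summands whose formation commutes with base change. They define $\BB:\Gr_\mu\to\Fl_\mu^\dia$, where $\Fl_\mu$ denotes the variety of filtrations of the resulting type, and $\BB$ is an isomorphism for minuscule $\mu$. See \cite[Proposition 3.4.3]{CS17} and \cite[Proposition 19.4.2]{SW20}.

\subsection{}\label{ss:exponential}
Let $\fa$ be a commutative subalgebra of $\fg$ consisting of nilpotent elements, and write $\fa_C$ for the associated rigid affine space over $C$. Given $X$ in $\fa\otimes A$, choose a lift $\wt X$ in $\fa\otimes\bB^+(A)$. Because $\fa$ is commutative, the coset $\exp(\wt X/t)\,G(\bB^+(A))$ does not depend on the lift, and taking logarithms shows that it determines $X$. We get a monomorphism $e_\fa:\fa_C^\dia\to\Gr_G$.
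\begin{lem*}
Let $\lambda$ and $\mu$ be dominant cocharacters.
\begin{enumerate}[a)]
\item If $\fa$ lies in $\fn_\mu$, then $t^\mu e_\fa$ factors through $\Gr_\mu$.
\item If $\lambda<\mu$, then there are a line $\fa$ and a dominant $\lambda'$ with $\lambda<\lambda'\leq\mu$ such that $t^\lambda e_\fa$ has type $\lambda'$ away from the origin.
\end{enumerate}
\end{lem*}
\begin{proof}
For a), note that $t^\mu\exp(\wt X/t)=\exp(\Ad(t^\mu)\wt X/t)\,t^\mu$ and that $\Ad(t^\mu)\wt X$ is divisible by $t$. For b), there is a positive root $\alpha$ such that $\lambda'=\lambda+\alpha^\vee$ is dominant and at most $\mu$ \cite[Corollary 2.7]{Ste98}. Take $\fa=\fg_{-\alpha}$, and write $u_{\pm\alpha}$ for the root homomorphisms. For a unit $z$, the identity
\begin{align*}
\begin{pmatrix}1&0\\z/t&1\end{pmatrix}=\begin{pmatrix}1&t/z\\0&1\end{pmatrix}\begin{pmatrix}0&-t/z\\z/t&0\end{pmatrix}\begin{pmatrix}1&t/z\\0&1\end{pmatrix}
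\end{align*}
shows that $t^\lambda u_{-\alpha}(z/t)$ and $u_\alpha(t^{1+\ang{\alpha,\lambda}}/z)\,t^{\lambda'}$ define the same $G$-lattice.
\end{proof}

\section{Horizontal lattices}\label{s:horizontal}
The aim of this section is Theorem C. We first isolate the unipotent part of a module with a $\bZ^d$-action, and we use it to construct $\wt R$. We then prove Theorem C, and finally we show that it is compatible with arbitrary morphisms of affinoids.

\subsection{}\label{ss:toric}
Write $\bT^d$ for $\Spa C\ang{T_1^{\pm1},\dotsc,T_d^{\pm1}}$. A \emph{toric affinoid} is an affinoid $S=\Spa R$ with a morphism $S\to\bT^d$ that is a composition of rational embeddings and finite \'etale morphisms. Every smooth rigid space over $C$ has an open cover by connected toric affinoids.

Adjoining all $p$-power roots of the $T_i$ gives a pro-\'etale torsor $S_\infty\to S$ under $\Gamma=\bZ_p^d$. By \cite[Lemma 4.5]{Sch13}, the space $S_\infty$ is affinoid perfectoid, and its ring of functions is the completed direct sum
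\begin{align}\label{eq:sum}
R_\infty=\widehat{\bigoplus_a}\,R\cdot T^a,\tag{$\star$}
\end{align}
where $a$ runs over $(\bZ[\frac1p]\cap[0,1))^d$. The standard generator $\gamma_i$ of $\Gamma$ acts on $R\cdot T^a$ by $\zeta^{a_i}$, where $\zeta^c$ denotes $(\epsilon^c)^\sharp$. Note that $|\zeta^c-1|\geq|p|$ whenever $c$ is not an integer.

\subsection{}\label{ss:Fitting}
Let $N$ be a $\bQ$-vector space with commuting automorphisms $\gamma_1,\dotsc,\gamma_d$. Say that $N$ is \emph{Fitting} if, for each $i$, it is the direct sum of a $\gamma_i$-stable subspace where $\gamma_i-1$ is nilpotent and one where $\gamma_i-1$ is bijective. These subspaces are the kernel and image of a large power of $\gamma_i-1$. Hence the $d$ projections onto the kernels commute with each other and with equivariant maps between Fitting modules. Write $\pr$ for their product, and write $N^u$ for its image. For example, (\ref{eq:sum}) shows that $R_\infty$ is Fitting with $R_\infty^u=R$.
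\begin{lem*}\hfill
\begin{enumerate}[a)]
\item An extension of Fitting modules is Fitting.
\item Let $W$ and $N$ be modules over a $\bQ$-algebra $\Lambda$, with $\Lambda$-linear actions of the $\gamma_i$. If the $\gamma_i$ are unipotent on $W$ and $N$ is Fitting, then $W\otimes_\Lambda N$ is Fitting with projector $1\otimes\pr$.
\item Let $M$ be a $t$-adically complete and $t$-torsionfree $B^+$-module, with a $B^+$-linear action of the $\gamma_i$, such that $M/t$ is Fitting. Write $M^u$ for the set of $v$ in $M$ such that $(\gamma_i-1)^kv$ tends to $0$ for every $i$. Then $M^u$ is the image of a $B^+$-linear idempotent $\pr$, which reduces modulo each $t^k$ to the projector of the Fitting module $M/t^k$. In particular, $M^u$ is $t$-adically complete with $M^u/t=(M/t)^u$.
\end{enumerate}
\end{lem*}
\begin{proof}
Put $y=\gamma_i-1$. The condition on $\gamma_i$ holds if and only if $N\to N[\frac1y]$ is surjective with kernel killed by a power of $y$. So a) follows from the snake lemma. For b), note that $\gamma_i\otimes\gamma_i-1$ differs from $1\otimes y$ by the nilpotent operator $y\otimes\gamma_i$, which commutes with it. For c), part a) shows that each $M/t^k$ is Fitting, and we take the limit of their projectors.
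\end{proof}

\subsection{}\label{ss:lift}
Write $\wt R$ for $\bB^+(R_\infty)^u$. Since $\gamma_i[T_j^\flat]=\exp(\delta_{ij}t)[T_j^\flat]$, it contains the Teichm\"uller lifts $[T_j^\flat]$.
\begin{prop*}\hfill
\begin{enumerate}[a)]
\item $\wt R$ is a $t$-adically complete $B^+$-subalgebra with $\wt R/t=R$, and the retraction $\pr:\bB^+(R_\infty)\to\wt R$ is $\wt R$-linear.
\item The operators $\partial_i=t^{-1}\log\gamma_i$ are commuting $B^+$-linear derivations of $\wt R$ that reduce modulo $t$ to $T_i\,\partial/\partial T_i$. We have $\gamma_i=\exp(t\partial_i)$.
\end{enumerate}
\end{prop*}
\begin{proof}
By Lemma \ref{ss:Fitting}.b), multiplication $\wt R/t^k\otimes_\bQ\bB^+(R_\infty)/t^k\to\bB^+(R_\infty)/t^k$ is an equivariant map of Fitting modules that intertwines $1\otimes\pr$ with $\pr$. So $\pr(rv)=r\pr(v)$ for $r$ in $\wt R$. Together with Lemma \ref{ss:Fitting}.c), this proves a).

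Because $\gamma_i$ is trivial on $\wt R/t$, its logarithm converges $t$-adically to a derivation divisible by $t$. It remains to see that the difference $D:R\to R$ between $\partial_i\bmod t$ and $T_i\,\partial/\partial T_i$ vanishes. This $D$ is a $C$-linear derivation that kills the $T_j$. For any maximal ideal $\fm$ and any $k$, the $T_j$ generate the $C$-algebra $R/\fm^{k+1}$, so $D(R)=D(\fm^{k+1})$ lies in $\fm^k$. Hence $D=0$ by Krull's intersection theorem.
\end{proof}
\begin{rem*}
For $S=\bT^d$, sending $T_i$ to $[T_i^\flat]$ identifies $\varprojlim_k(B^+/t^k)\ang{T_1^{\pm1},\dotsc,T_d^{\pm1}}$ with $\wt R$. Indeed, this map is equivariant for an action that is trivial modulo $t$, so it lands in $\wt R$, and it is an isomorphism modulo $t$.
\end{rem*}

\subsection{}\label{ss:classification}
Say that a lattice over $\wt R$ is \emph{horizontal} if it is stable under $t\partial_1,\dotsc,t\partial_d$. Say that a $G$-lattice is horizontal if all of its lattices are. The following is Theorem C.
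\begin{thm*}
Base change along $\wt R\to\bB^+(R_\infty)$ induces a bijection from horizontal $G$-lattices over $\wt R$ to morphisms $S^\dia\to\Gr_G$.
\end{thm*}
\begin{proof}
Abbreviate $\bB^+(R_\infty)$ to $\bB^+$. A morphism $S^\dia\to\Gr_G$ is a $G$-lattice over $\bB^+$ whose two pullbacks to $S_\infty\times\underline\Gamma$ agree. It is enough that it be fixed by the $\gamma_i$. Indeed, the ring $A=\Cont(\Gamma,R_\infty)$ injects into $\prod_{\bZ^d}R_\infty$, so $\bB^+(A)\invt/\bB^+(A)$ injects into $\prod_{\bZ^d}\bB^+\invt/\bB^+$. As lattices are projective, an inclusion between two lattices over $\bB^+(A)$ can therefore be checked at the elements of $\bZ^d$.

We first consider a single vector space $V$. Let $M$ be a horizontal lattice over $\wt R$, and write $M_\infty$ for its base change. Since $M$ is $t$-adically open and hence closed, it is stable under $\gamma_i^{\pm1}=\exp(\pm t\partial_i)$. So $M_\infty$ is fixed by the $\gamma_i$. The $\wt R$-linearity of $\pr$ gives
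\begin{align}\label{eq:recover}
M=\pr(M_\infty)=M_\infty\cap(V\otimes\wt R\invt),\tag{$\dagger$}
\end{align}
so $M_\infty$ determines $M$.

Conversely, let $M_\infty$ be a lattice over $\bB^+$ that is fixed by the $\gamma_i$. Proposition \ref{ss:unipotence} shows that $M_\infty/t=N_0\otimes_RR_\infty$ for a finite projective $R$-module $N_0$ on which the $\gamma_i$ are unipotent. By Lemma \ref{ss:Fitting}, the module $M=M_\infty^u$ is $t$-adically complete with $M/t=N_0$. It equals $M_\infty\cap(V\otimes\wt R\invt)$, because any two lattices define the same $t$-adic topology. In particular, $M$ is an $\wt R$-module with $M\invt=V\otimes\wt R\invt$.

Lift $N_0$ to a finite projective $\wt R$-module $P$, and lift the identity of $N_0$ to a map $P\to M$. This is an isomorphism, since both sides are $t$-adically complete and $t$-torsionfree. For the same reason, $M\otimes_{\wt R}\bB^+\to M_\infty$ is an isomorphism. So $M$ is a lattice with base change $M_\infty$. It is stable under $\gamma_i$ and hence under $\log\gamma_i=t\partial_i$.

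Finally, apply this to all representations of $G$. The resulting lattices $M_V$ are functorial by (\ref{eq:recover}). The horizontal lattices $M_V\otimes_{\wt R}M_W$ and $M_{V\otimes W}$ have the same base change, so they are equal.
\end{proof}

\subsection{}\label{ss:functoriality}
Let $S'=\Spa R'$ be another toric affinoid, and decorate the associated objects with primes. Let $\iota:S'\to S$ be any morphism. We do not assume that it respects the coordinates.
\begin{prop*}
Choose lifts $u_i$ in $\wt R'$ of the $\iota^*T_i$. There is a $B^+$-algebra homomorphism $\wt\iota:\wt R\to\wt R'$ lifting $\iota^*$ such that
\begin{align*}
\partial'_j\circ\wt\iota=\sum_i\frac{\partial_j'u_i}{u_i}\cdot\wt\iota\circ\partial_i.
\end{align*}
Moreover, if $f:S^\dia\to\Gr_G$ corresponds to the horizontal $G$-lattice $M$, then $f\circ\iota$ corresponds to its base change $\wt\iota^{\,*}M$.
\end{prop*}
\begin{proof}
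The space $S'_\infty\times_SS_\infty$ is a $\Gamma$-torsor over $S'_\infty$, so it is affinoid perfectoid. Write $A$ for its ring of functions, which has an action of $\Gamma'\times\Gamma$, and write $\beta_0:\wt R\to\bB^+(A)$ for the natural map. For any $\ell$ in $(t\bB^+(A))^d$, the series
\begin{align*}
\beta_\ell=\sum_{k\in\bZ_{\geq0}^d}\frac{\ell^k}{k!}\cdot\beta_0\circ\partial^k
\end{align*}
defines a $B^+$-algebra homomorphism, and we have $\beta_{\ell+\ell'}=\sum_k\frac{\ell'^k}{k!}\cdot\beta_\ell\circ\partial^k$. Take $\ell_i=\log(u_i/\beta_0[T_i^\flat])$, and put $\wt\iota=\beta_\ell$.

The element $\gamma_i$ sends $\ell_j$ to $\ell_j-\delta_{ij}t$, and $\gamma_i\circ\beta_0=\beta_0\circ\exp(t\partial_i)$. Hence $\gamma_i\circ\wt\iota=\wt\iota$. The subring of $A$ fixed by the $\gamma_i$ is $R'_\infty$, so by d\'evissage $\wt\iota$ takes values in $\bB^+(R'_\infty)$. Next, for any integer $n$ we have
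\begin{align}\label{eq:Taylor}
\gamma_j'^n\circ\wt\iota=\sum_k\frac{\ell(n)^k}{k!}\cdot\wt\iota\circ\partial^k,\qquad\text{where }\ell(n)_i=\log\frac{\exp(nt\partial'_j)u_i}{u_i}\in t\wt R'.\tag{$\ddagger$}
\end{align}
So for any $r$, the $\wt R'$-submodule $E$ of $\bB^+(R'_\infty)/t^r$ generated by the image of $\wt\iota$ satisfies $(\gamma'_j-1)E\subseteq tE$. Therefore $\wt\iota$ takes values in $\wt R'$. Modulo $t^r$, both sides of (\ref{eq:Taylor}) are now polynomials in $n$, and comparing linear terms gives the formula for $\partial'_j\circ\wt\iota$.

Finally, $t^{|k|}\partial^k$ preserves each $M_V$, and $\ell^k$ is divisible by $t^{|k|}$. Thus $\beta_\ell^*M_V$ lies in $\beta_0^*M_V$. Expanding $\beta_0$ in terms of $\beta_\ell$ gives the reverse inclusion. So $\wt\iota^{\,*}M$, which is horizontal by the formula above, agrees with $f\circ\iota$ on a v-cover of $S'$.
\end{proof}

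\section{Rigid subvarieties of Schubert cells}\label{s:subvarieties}
We now draw consequences from Theorem C, beginning with Theorem A and its converse. After that, we study horizontal lattices at the generic point of $S$, where the Cartan decomposition is available. This leads to both parts of Theorem B.

\subsection{}\label{ss:transversality}
We start with Theorem A.
\begin{thm*}
Let $L$ be a nonarchimedean field over $\bQ_p$, let $S$ be a smooth rigid space over $L$, and let $f:S^\dia\to\Gr_\mu$ be a morphism over $\Spd L$. Then $\BB\circ f$ is Griffiths transverse.
\end{thm*}
\begin{proof}
The claim is that certain $\cO_S$-linear maps $\Fil^j\to((V\otimes\cO_S)/\Fil^{j-1})\otimes\Omega^1_S$ vanish. This can be checked locally and after extending $L$, so we may assume that $L=C$ and that $S$ is a toric affinoid. Let $M$ be the horizontal lattice in $V$ given by Theorem \ref{ss:classification}, and write $M_\infty$ for its base change.

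Let $v$ in $V\otimes R$ be a section of $\Fil^j$. By definition, $v$ lifts to an element $w$ of $t^jM_\infty\cap(V\otimes\bB^+(R_\infty))$. By (\ref{eq:recover}), the element $\pr(w)$ lies in $t^jM\cap(V\otimes\wt R)$, and it lifts $\pr(v)=v$. Since $M$ is horizontal, $\partial_i\pr(w)$ lies in $t^{j-1}M\cap(V\otimes\wt R)$. Reducing modulo $t$ shows that $T_i\,\partial v/\partial T_i$ lies in $\Fil^{j-1}$.
\end{proof}

\subsection{}\label{ss:converse}
For algebraic morphisms, Griffiths transversality is the only condition.
\begin{prop*}
Let $Y$ be a smooth scheme over $C$, and let $\phi:Y\to\Fl_\mu$ be a Griffiths transverse morphism of schemes. Then the induced morphism $(Y^{\mathrm{an}})^\dia\to\Fl_\mu^\dia$ lifts to $\Gr_\mu$.
\end{prop*}
\begin{proof}
Choose a $\ov\bQ_p$-algebra section $C\to B^+$, not necessarily continuous. It makes every $\bB^+(A)$ a $C$-algebra. Let $s$ be an $A$-point of an affine open subscheme of $Y$ with \'etale coordinates $z_1,\dotsc,z_d$. By smoothness, $s$ lifts to a $\bB^+(A)$-point $\wt s$. The lattices $\sum_jt^{-j}\,\wt s^{\,*}\Fil^j$ define a point of $\Gr_\mu$ above $\phi(s)$, as one sees by splitting the filtration. If $\wt s'$ is another lift and $v$ is a section of $\Fil^j$, then Taylor's formula and transversality give
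\begin{align*}
\wt s'^{\,*}v=\sum_k\frac{(\wt s'^{\,*}z-\wt s^{\,*}z)^k}{k!}\,\wt s^{\,*}\frac{\partial^kv}{\partial z^k}\in\sum_{r\geq0}t^r\,\wt s^{\,*}\Fil^{j-r}.
\end{align*}
So this point does not depend on the lift, and hence the construction glues.
\end{proof}

\subsection{}\label{ss:constant}
Let $S=\Spa R$ be a connected toric affinoid. Then $R$ is a domain, so the localization of $\wt R$ at $(t)$ is a discrete valuation ring. Write $\cO$ for the completion of its strict henselization, and write $\kappa$ for the residue field, which is an algebraic closure of $\Frac R$. The $\partial_i$ extend to commuting $B^+$-linear derivations of $\cO$, and $\wt R\invt\cap\cO=\wt R$.
\begin{lem*}
Let $\Lambda$ be $\wt R$ or $\cO$. Any lattice over $\Lambda$ that is stable under $\partial_1,\dotsc,\partial_d$ is the base change of a unique lattice over $B^+$.
\end{lem*}
\begin{proof}
A nonzero element of $R$ vanishes to finite order at every $C$-point. So $R$ has no nonzero proper ideal stable under the $\partial_i$, and the elements of $R$ killed by the $\partial_i$ lie in $C$. The latter also holds for $\Frac R$, by considering ideals of denominators, and then for $\kappa$, by differentiating minimal polynomials. Thus $\Lambda/t$ is a simple differential module with endomorphism ring $C$. Consequently, for a finite-dimensional $C$-vector space $W$, every differential submodule of $W\otimes_C\Lambda/t$ comes from a subspace of $W$.

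It suffices to show that, for a $B^+$-module $P$ of finite length, every differential submodule $N$ of $P\otimes_{B^+}\Lambda$ comes from a submodule of $P$. If $N$ is nonzero, then so is its $t$-torsion $N[t]\subseteq P[t]\otimes_C\Lambda/t$. By the above, $N$ then contains a nonzero element of $P$. We divide by this element and induct on the length. Uniqueness holds because $\Lambda$ is faithfully flat over $B^+$.
\end{proof}

\subsection{}\label{ss:generic}
Keep the notation of \ref{ss:constant}. Let $f:S^\dia\to\Gr_G$ be a morphism, with horizontal $G$-lattice $M$. Represent the base change of $M$ to $\cO$ by $gt^\mu$, with $g$ in $G(\cO)$ and $\mu$ dominant. We call $\mu$ the \emph{generic type} of $f$.
\begin{lem*}
The morphism $f$ factors through $\Gr_{\leq\mu}$, and it has type $\mu$ on a nonempty Zariski open subset of $S$.
\end{lem*}
\begin{proof}
Let $\chi$ be a dominant character, and let $V$ be the irreducible representation with lowest weight $-\chi$. For a $G$-lattice of type $\lambda$ over a discrete valuation ring $\Lambda$, the least $r$ such that $t^rM_V$ lies in $V\otimes\Lambda$ is $\ang{\chi,\lambda}$. Applying this to $\cO$, we see that $t^{\ang{\chi,\mu}}M_V$ lies in $V\otimes\wt R$ and has nonzero image in $V\otimes R$. So the type $\lambda$ at any geometric point satisfies $\ang{\chi,\lambda}\leq\ang{\chi,\mu}$, with equality on a nonempty Zariski open subset. Finitely many $\chi$ determine $\lambda$, which proves the second claim.

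These inequalities also say that $\mu-\lambda$ is a nonnegative rational combination of simple coroots. The image of $\lambda$ in $\pi_1(G)$ is constant by \ref{ss:cells}, so it equals that of $\mu$. Hence $\lambda\leq\mu$.
\end{proof}
Now let $S$ be any smooth connected rigid space. The lemma shows that two connected toric affinoids in $S$ that meet have the same generic type. So $f:S^\dia\to\Gr_G$ has a well-defined generic type $\mu$, and it factors through $\Gr_{\leq\mu}$.

\subsection{}\label{ss:uniton}
Next we prove Theorem B.b). Following \cite{BG97}, we split a modification of type $\mu$ into two modifications and show that the first one is constant.
\begin{thm*}
Suppose that $G$ has connected center. Let $S$ be smooth and connected, and let $f:S^\dia\to\Gr_G$ have generic type $\mu$. Then there is an element $h$ of $G(B)$ such that the generic type $\mu_0$ of $h^{-1}f$ satisfies $\ang{\alpha,\mu_0}=\min(\ang{\alpha,\mu},1)$ for all simple roots $\alpha$.
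\end{thm*}
\begin{proof}
We may assume that $S$ is a connected toric affinoid. Keep the notation of \ref{ss:generic}, and write $\omega_i$ for the element $g^{-1}\partial_ig$ of $\fg\otimes\cO$. The logarithmic derivative of $gt^\mu$ is $\Ad(t^{-\mu})\omega_i$, and horizontality says that it lies in $t^{-1}\fg\otimes\cO$. Hence, for every root $\alpha$, the $\fg_\alpha$-component of $\omega_i$ is divisible by $t^{\max(\ang{\alpha,\mu}-1,0)}$.

Since the center is connected, there is a cocharacter $\mu_0$ as in the statement. Then $\nu=\mu-\mu_0$ is dominant. If $\ang{\alpha,\mu}>0$, then $\ang{\alpha,\mu_0}\geq1$, and otherwise $\ang{\alpha,\nu}\leq0$. So every root satisfies $\ang{\alpha,\nu}\leq\max(\ang{\alpha,\mu}-1,0)$, and therefore $\Ad(t^{-\nu})\omega_i$ lies in $\fg\otimes\cO$.

This means that the $G$-lattice $gt^\nu$ over $\cO$ is stable under the $\partial_i$. By Lemma \ref{ss:constant}, it comes from a $G$-lattice over $B^+$, which we represent by some $h$ in $G(B)$. Then $h^{-1}gt^\nu$ lies in $G(\cO)$, so $h^{-1}gt^\mu=(h^{-1}gt^\nu)\,t^{\mu_0}$ has type $\mu_0$.
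\end{proof}

\subsection{}\label{ss:dimension}
Commutative subalgebras of $\fn_\mu$ of a given dimension form a closed subvariety of a Grassmannian. So $a(\mu)$ is the same over all algebraically closed fields containing $\ov\bQ_p$.
\begin{prop*}
Let $S$ be a rigid space with $\dim S>a(\mu)$, and let $f:S^\dia\to\Gr_\mu$ be a morphism. Then there is a morphism $\iota:\bT^1\to S$, injective on $C$-points, such that $f\circ\iota$ is constant on $C$-points.
\end{prop*}
\begin{proof}
After passing to the reduction and shrinking, we may assume that $S$ is a connected toric affinoid of dimension $d>a(\mu)$. Keep the notation of \ref{ss:generic}, and write $\theta_i$ for the image of $t\Ad(t^{-\mu})(g^{-1}\partial_ig)$ in $\fg\otimes\kappa$. As $g^{-1}\partial_ig$ has no pole, $\theta_i$ lies in $\fn_\mu\otimes\kappa$.

Let $V$ be a faithful representation. The $t\partial_i$ induce commuting $R$-linear endomorphisms of $M_V/t$, and $gt^\mu$ identifies their base changes to $\kappa$ with the actions of the $\theta_i$ on $V\otimes\kappa$. So the $\theta_i$ commute. Since $d>a(\mu)$, they are linearly dependent over $\kappa$, and hence our endomorphisms of $M_V/t$ are linearly dependent over $R$. In other words, there are $c_1,\dotsc,c_d$ in $\wt R$, not all divisible by $t$, such that $D=\sum_ic_i\partial_i$ preserves $M_V$.

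Choose a $C$-point where the vector field $D\bmod t$ does not vanish. By the nonarchimedean Cauchy theorem, there is an embedded closed disk through this point that is tangent to $D\bmod t$. Identify it with the unit disk, and let $\iota$ be the restriction of the embedding to $S'=\bT^1$. Take $\wt\iota$ as in Proposition \ref{ss:functoriality}. Tangency means that $\partial'u_i/u_i=b\,\wt\iota(c_i)+tb_i$ for some $b$ and $b_i$ in $\wt R'$. Therefore
\begin{align*}
\partial'\circ\wt\iota=b\cdot\wt\iota\circ D+\sum_ib_i\cdot\wt\iota\circ t\partial_i,
\end{align*}
so $\partial'$ preserves $\wt\iota^{\,*}M_V$. By Lemma \ref{ss:constant} and Proposition \ref{ss:functoriality}, the composition of $f\circ\iota$ with $\Gr_G\to\Gr_{\GL(V)}$ is constant. The latter morphism is injective on $C$-points, so we are done.
\end{proof}
This proves the inequality in Theorem B.a), and Lemma \ref{ss:exponential}.a) shows that it is attained.

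\section{Shtukas with several legs}\label{s:legs}
In this section we prove Theorem D. After describing the geometric fibers of moduli spaces of shtukas, we show that functions on a circle over one untilt with values in another untilt are constant. We combine this with Proposition \ref{ss:dimension} to bound the dimension of rigid subvarieties, and Theorem D follows by comparing dimensions.

\subsection{}\label{ss:shtukas}
Fix an algebraically closed nonarchimedean field $C^\flat$ over $\ov\bF_p$. All v-sheaves and morphisms are now over $\Spd C^\flat$. Let $F$ be a finite extension of $\bQ_p$, and let $G$ be a connected reductive group over $F$. For an affinoid perfectoid space $Z$ over $C^\flat$, write $X_{Z,F}$ for the relative Fargues--Fontaine curve, and omit $Z$ when $Z=\Spa C^\flat$. We have $X_{Z,F}=X_{Z,\bQ_p}\times_{\bQ_p}F$ \cite[Proposition 1.3]{LH22}, and we write $m$ for the projection.

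The residue field $C_x$ at a classical point $x$ of $X_F$ is an untilt of $C^\flat$ over $F$. Write $\Gr_x$ for the affine Grassmannian of $G$ over $C_x$. It parametrizes modifications of the trivial $G$-bundle at $x$. If an untilt $C$ defines the point $y$ of $X_{\bQ_p}$, then $m^{-1}(y)$ is the set of embeddings $F\to C$ over $\bQ_p$, and we may take $C_x=C$ for all $x$ in $m^{-1}(y)$.

For each $x$, let $\mu_x$ be a dominant cocharacter of $G_{C_x}$, trivial for almost all $x$. Let $b$ be in $B(G)$, and trivialize the $G$-bundle $\cE_b$ on the formal neighborhood of each $x$ with $\mu_x\neq0$. Let $K$ be a compact open subgroup of $G(F)$.
\begin{defn*}
Consider the v-sheaf whose $Z$-points consist of
\begin{enumerate}[i)]
\item a $Z$-point of $\prod_x\Gr_{x,\leq\mu_x}$,
\item a trivialization of the corresponding modification of $\cE_b$ on $X_{Z,F}$.
\end{enumerate}
Write $\Sht_{G,b,\mu,K}$ for its quotient by $\underline K$. Write $\pi$ for the morphism to $\prod_x\Gr_{x,\leq\mu_x}$, and write $\Sht^\circ_{G,b,\mu,K}$ for the preimage of $\prod_x\Gr_{x,\mu_x}$.
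\end{defn*}
These are the geometric fibers of the moduli spaces of shtukas on the Fargues--Fontaine curve as in \cite[\S3]{LH22}, with $\mu_x$ the sum of the cocharacters of the legs at $x$, up to the convention of inverting all cocharacters. The locus where a $G$-bundle is geometrically trivial is open, and over it the trivializations form a $\underline{G(F)}$-torsor \cite[Theorem III.2.4]{FS21}. So $\pi$ is \'etale, and its nonempty geometric fibers are copies of the countable set $G(F)/K$.

\subsection{}\label{ss:untilts}
The next lemma is the degree zero part of the usual $q$-de Rham computation on a torus, as in \cite{BMS18}.
\begin{lem*}
Let $C$ be an untilt of characteristic $0$, defining the point $y$ of $X_{\bQ_p}$. Let $C'$ be an untilt that either has characteristic $p$ or defines a point other than $y$. Then every morphism $(\bT^1_C)^\dia\to(\bA^1_{C'})^\dia$ is constant.
\end{lem*}
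\begin{proof}
Let $\epsilon$ in $C^\flat$ be as in \ref{ss:lattices} for $C$. The tilt of the perfectoid cover of $\bT^1_C$ is $\Spa C^\flat\ang{T^{\pm1/p^\infty}}$, on which $\gamma_1$ sends $T$ to $\epsilon T$. So our morphism is determined by an element $\sum_ac_aT^a$ of $C'\ang{T^{\pm1/p^\infty}}$ that is fixed by $T^a\mapsto(\epsilon^a)^\sharp T^a$, where $\sharp$ now refers to $C'$. It suffices to show that $(\epsilon^a)^\sharp\neq1$ for all nonzero $a$ in $\bZ[\frac1p]$.

In characteristic $p$, this holds because the group of principal units of $C^\flat$ is torsionfree. In characteristic $0$, the equality $(\epsilon^a)^\sharp=1$ would force the section $\log[\epsilon]$ of $\cO(1)$ to vanish at the point defined by $C'$. But its only zero on $X_{\bQ_p}$ is $y$ \cite[Proposition II.2.3]{FS21}.
\end{proof}

\subsection{}\label{ss:otherlegs}
Keep $C$ and $y$ as in \ref{ss:untilts}. By a \emph{circle} we mean a copy of $\bT^1_C$. Every nonempty open subspace of a circle contains a disk, and hence an open circle.
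\begin{lem*}
Suppose that $m(x)\neq y$. Then every morphism $(\bT^1_C)^\dia\to\Gr_x$ is constant on some open circle.
\end{lem*}
\begin{proof}
Using a faithful representation, we may assume that $G=\GL_n$. By quasicompactness, our lattice $M$ lies in a constant lattice $M_0$. After shrinking the circle, the relative position of $M$ and $M_0$ is constant by \ref{ss:cells}. Then the image of $M$ in $M_0/t$ defines a morphism to a Grassmann variety over $C_x$. After shrinking again, this morphism lands in an affine chart, so it is constant by Lemma \ref{ss:untilts}.

If the image is all of $M_0/t$, then $M=M_0$. Otherwise, its preimage in $M_0$ is a smaller constant lattice containing $M$, and we conclude by induction on the length of $M_0/M$ at geometric points.
\end{proof}

\subsection{}\label{ss:shtukadimension}
We can now determine the largest rigid subvarieties over $C$.
\begin{thm*}
Let $S$ be a rigid space over $C$, and let $f:S^\dia\to\Sht^\circ_{G,b,\mu,K}$ be injective on $C^\flat$-points. Then
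\begin{align*}
\dim S\leq\sum_{x\in m^{-1}(y)}a(\mu_x).
\end{align*}
Every $C^\flat$-point of $\Sht^\circ_{G,b,\mu,K}$ lies in the image of a monomorphism $f$ for which $S$ is smooth of exactly this dimension.
\end{thm*}
\begin{proof}
The product of the $\Gr_{x,\mu_x}$ over $x$ in $m^{-1}(y)$ is a Schubert cell over $C$ for a product of groups, and $a$ is additive in products. So if the inequality fails, Proposition \ref{ss:dimension} gives a circle, mapping injectively to $S$ on $C$-points, on whose $C$-points these components of $\pi\circ f$ are constant. By Lemma \ref{ss:otherlegs}, the remaining components are constant on a smaller circle. This is impossible, since a circle has uncountably many $C$-points while the fibers of $\pi$ are countable.

For the second claim, let $z$ be the image of our point under $\pi$. Translates of the morphisms in Lemma \ref{ss:exponential}.a) give a monomorphism from an affine space over $C$ of the required dimension to $\prod_x\Gr_{x,\mu_x}$, passing through $z$ and constant in the factors outside of $m^{-1}(y)$. The pullback of $\pi$ is \'etale over this affine space, so it is the diamond of a smooth rigid space \cite[Lemma 15.6]{Sch17}.
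\end{proof}

\subsection{}\label{ss:representability}
It remains to assemble the pieces.
\begin{proof}[Proof of Theorem D]
Assume c). For $x$ outside of $m^{-1}(y)$, the space $\Gr_{x,\leq\mu_x}$ is a point. Modifying $\cE_b$ at these points gives a $G$-bundle on $X_F$, which is isomorphic to some $\cE_{b'}$ \cite[Theorem III.2.2]{FS21}. After replacing $b$ with $b'$, we may therefore assume that $\mu$ is supported on $m^{-1}(y)$. Then $\mu$ is a minuscule cocharacter of $(\Res_{F/\bQ_p}G)_C$. By \cite[Proposition 4.6]{LH22}, the space of $G$-shtukas with legs along $m^{-1}(y)$ is the space of $\Res_{F/\bQ_p}G$-shtukas with one leg at $y$. The latter is the diamond of a local Shimura variety, base changed to $C$ \cite[Lecture 24]{SW20}. This proves a) and the last assertion. Clearly a) implies b).

Assume b), and let $U\cong S^\dia$ be the given open subspace. We claim that $U$ meets $\Sht^\circ_{G,b,\mu,K}$. Choose a rank one geometric point of the open subspace $\pi(U)$ whose tuple of types $(\lambda_x)_x$ is maximal. If $\lambda_x<\mu_x$ for some $x$, then after extending scalars, Lemma \ref{ss:exponential}.b) gives an affine line through this point whose other points have larger type. The preimage of $\pi(U)$ in this line is open, so it contains one of these other points, contradicting maximality. This proves the claim. After shrinking, we may thus assume that $U$ lies in $\Sht^\circ_{G,b,\mu,K}$ and that $S$ is affinoid.

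Suppose that $C$ has characteristic $p$. Choose a $C$-point of $S$ and a point $x$ where $\mu_x$ is not central, so that $a(\mu_x)\geq1$. The second claim of Theorem \ref{ss:shtukadimension}, applied to $C_x$, yields a monomorphism $(\bT^1_{C_x})^\dia\to S^\dia$. Since $S$ embeds in an affine space over $C$, this contradicts Lemma \ref{ss:untilts}.

Hence $C$ has characteristic $0$. After passing to the reduction and shrinking, we may assume that $S$ is smooth and connected. For a prime $\ell\neq p$, the diamond $S^\dia$ is then cohomologically smooth of $\ell$-dimension $\dim S$ \cite[\S24]{Sch17}. On the other hand, $\Gr_{x,\mu_x}$ is cohomologically smooth of $\ell$-dimension $\ang{2\rho,\mu_x}$, where $2\rho$ is the sum of the positive roots \cite[Proposition VI.2.4]{FS21}. As $\pi$ is \'etale, Theorem \ref{ss:shtukadimension} gives
\begin{align*}
\sum_x\ang{2\rho,\mu_x}=\dim S\leq\sum_{x\in m^{-1}(y)}a(\mu_x)\leq\sum_{x\in m^{-1}(y)}\dim\fn_{\mu_x}.
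\end{align*}
Now $\ang{2\rho,\mu_x}\geq\dim\fn_{\mu_x}$, with equality if and only if $\mu_x$ is minuscule, and $\ang{2\rho,\mu_x}=0$ if and only if $\mu_x$ is central. This proves c).
\end{proof}

\appendix
\section{Decompletion}\label{s:appendix}
Here we prove the statement used in Theorem \ref{ss:classification}. We first descend a semilinear representation of $\Gamma$ to a finite level of the toric tower. This step is well known \cite{Sen80, Fal05, RC22}, and we include a short proof by perturbing projectors. We then show that, for the representations arising from lattices, the action at finite level is quasi-unipotent.

\subsection{}\label{ss:perturbation}
Let $N=N'\oplus N''$ be a direct sum of Banach spaces over $C$, with the maximum norm, and write $e$ for the projection onto $N'$. Let $y_0$ be a bounded operator that vanishes on $N'$ and restricts to an automorphism of $N''$ whose inverse has norm at most $|p|^{-1}$.
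\begin{lem*}
Let $\delta<1$, and let $y$ be an operator with $\|y-y_0\|\leq\delta|p|$. Then there is an idempotent $e'$ with $\|e'-e\|\leq\delta$ that commutes with every bounded operator commuting with $y$.
\end{lem*}
\begin{proof}
Write $y$ as a block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Then $a$, $b$, and $c$ have norm at most $\delta|p|$, and $d$ is invertible with $\|d^{-1}\|\leq|p|^{-1}$. By the contraction principle, the equations
\begin{align*}
u=d^{-1}(ua+ubu-c)\qquad\text{and}\qquad v=(av+b-vcv)d^{-1}
\end{align*}
have solutions $u:N'\to N''$ and $v:N''\to N'$ of norm at most $\delta$. They say that the isometry $w=\left(\begin{smallmatrix}1&v\\u&1\end{smallmatrix}\right)$ conjugates $y$ to the block diagonal matrix with entries $y'=a+bu$ and $y''=d+cv$. Put $e'=wew^{-1}$.

We have $\|y'\|\cdot\|y''^{-1}\|\leq\delta$. The off-diagonal blocks $h$ of a bounded operator commuting with $w^{-1}yw$ satisfy $h=y''^{-1}hy'$ or $h=y'hy''^{-1}$, so they vanish.
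\end{proof}

\subsection{}\label{ss:decompletion}
Let $S=\Spa R$ be a toric affinoid. Write $R_n$ for the sum of the $R\cdot T^a$ in (\ref{eq:sum}) with $p^na$ integral, which is a subring. Give $R$ the supremum norm, and give $R_\infty$ the maximum norm for (\ref{eq:sum}). This norm is submultiplicative and $\Gamma$-invariant.
\begin{prop*}
Let $N$ be a finite projective $R_\infty$-module with a semilinear action of $\Gamma$ whose orbit maps are continuous. For some $n$, there is a $\Gamma$-stable finite projective $R_n$-submodule $N_n$ with $N_n\otimes_{R_n}R_\infty=N$.
\end{prop*}
\begin{proof}
Write $N$ as the image of an idempotent matrix $q$ acting on $R_\infty^r$. The union of the $R_n$ is dense, approximate idempotents over the Banach ring $R_n$ are close to idempotents, and close idempotents are conjugate. So we may assume that $q$ has entries in some $R_{n_0}$. Write $q_1,\dotsc,q_r$ for its columns, so that $v=\sum_jv_jq_j$ for all $v=(v_j)_j$ in $N$. Fix $0<\delta<1$ with $\delta\|q_j\|<1$ for all $j$.

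For $n\geq n_0$, write $\tau_i$ for the given action of $\gamma_i^{p^n}$ on $N$, and write $\sigma_i$ for its coordinatewise action. Then
\begin{align*}
(\tau_i-\sigma_i)v=\sum_j\gamma_i^{p^n}(v_j)\,(\tau_iq_j-q_j),
\end{align*}
so by continuity we can choose $n$ with $\|\tau_i-\sigma_i\|\leq\delta|p|$ for all $i$. Write $e_i$ for the coordinatewise projection onto the terms of (\ref{eq:sum}) with $p^na_i$ integral. It is $R_n$-linear, so it preserves $N$. Lemma \ref{ss:perturbation} applies to $e_i$, $y_0=\sigma_i-1$, and $y=\tau_i-1$, and it yields idempotents $e_i'$. They are $R_n$-linear and commute with $\Gamma$, and hence they commute with each other.

Put $e=e_1\dotsm e_d$, $e'=e'_1\dotsm e'_d$, and $N_n=e'N$. Since $\|e'-e\|\leq\delta$, the map $e'$ restricts to an isomorphism from $eN=qR_n^r$ to $N_n$. The composition
\begin{align*}
N=eN\otimes_{R_n}R_\infty\xrightarrow{\ \sim\ }N_n\otimes_{R_n}R_\infty\to N
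\end{align*}
sends $v$ to $\sum_jv_j\,e'q_j$. It differs from the identity by an operator of norm less than $1$, so it is an isomorphism.
\end{proof}

\subsection{}\label{ss:unipotence}
Let $M_\infty$ be the lattice over $\bB^+(R_\infty)$ given by a morphism $f:S^\dia\to\Gr_{\GL(V)}$, and put $N=M_\infty/t$.
\begin{prop*}
There is a finite projective $R$-submodule $N_0$ of $N$, on which the $\gamma_i$ act unipotently, with $N_0\otimes_RR_\infty=N$.
\end{prop*}
\begin{proof}
We may assume that $S$ is connected. The two pullbacks of $M_\infty$ to $S_\infty\times\underline\Gamma$ agree, so the orbit maps of $\Gamma$ on $N$ lie in $N\otimes_{R_\infty}\Cont(\Gamma,R_\infty)$. In particular they are continuous. Take $N_n$ as in Proposition \ref{ss:decompletion}. As $\gamma_i$ is an $R$-linear endomorphism of the finite $R$-module $N_n$, it is killed there by a monic polynomial $P_i$ over $R$.

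By \ref{ss:cells}, there is a nonempty connected rational subspace $S'=\Spa R'$ of $S$ on which $f$ has constant type. Write $M'_\infty$ and $N'$ for the pullbacks to $S'_\infty$. Filter $N'$ by the images of $M'_\infty\cap t^{-j}(V\otimes\bB^+(R'_\infty))$. Multiplication by $t^j$ identifies the $j$-th graded piece with $\Fil^j/\Fil^{j+1}$, compatibly with $\Gamma$. Because $\BB\circ f$ comes from a morphism of rigid spaces on $S'$, this piece has the form
\begin{align*}
W\otimes_{R'}R'_\infty=\widehat{\bigoplus_a}\,W\cdot T^a
\end{align*}
for a finite projective $R'$-module $W$ with trivial action.

Since $R'$ is a domain, the kernel of $P_i(\gamma_i)$ on this piece involves only those $a$ with $P_i(\zeta^{a_i})=0$, and this leaves finitely many values of $a_i$. So $\gamma_i^{p^k}$ acts trivially on this kernel for large $k$. Now $N_n\to N'$ is injective, because $N_n$ is projective over $R_n$ and $R\to R'$ is injective. Therefore $\gamma_i^{p^k}$ is unipotent on $N_n$ for large $k$. After replacing $N_n$ with $N_n\otimes_{R_n}R_k$, we may assume that $k=n$.

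Then $N_n$ is the direct sum of its generalized eigenspaces for the characters of $\Gamma/p^n\Gamma$. Write $N_0$ for the one attached to the trivial character. The others are the $T^aN_0$ with $p^na$ integral, so $N_n=N_0\otimes_RR_n$. As a direct summand of $N_n$, the $R$-module $N_0$ is finite projective.
\end{proof}

\end{document}
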